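\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}

\begin{document}

\title{{\LARGE\sf Mixed States and Their Weights in Short-Ranged Spin Glasses}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Gibbs states that coupling-independent boundary conditions produce in the Edwards-Anderson model. We prove that if such a state is a mixture of incongruent pure states, then its weights almost surely have a heavy tail: for some $s>0$ and all small $\epsilon$, the states of weight below $\epsilon$ together carry weight at least $\epsilon^{1-s}$. This holds in every dimension, at every positive temperature, in any uniform field, and for every nondegenerate coupling distribution, including the bimodal one. It does not require a translation-covariant metastate, and it extends to continuous decompositions. When the metastate is translation-covariant and the couplings have a density, we bound the exponent from below by a ratio of overlaps that equals the Parisi parameter in the one-step picture. We also show that such mixtures contain pure states which no coupling-independent boundary condition can isolate. These results exclude all pictures with lighter tails. They do not exclude replica symmetry breaking itself.
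\end{abstract}

{\bf KEY WORDS:\/} spin glass; Edwards-Anderson model; metastates; pure states; replica symmetry breaking; chaotic size dependence

\tableofcontents

\section{Introduction}
\label{sec:intro}

Mean-field theory describes the spin glass phase as a mixture of many pure states that are unrelated by symmetry \cite{MPV87}. Whether such mixtures occur in the short-ranged model of Edwards and Anderson (EA) \cite{EA75} is one of the oldest questions in the subject. Because the finite-volume Gibbs states need not converge, the question is best posed for the {\it metastate\/} \cite{AW90,NS96}, a probability measure on Gibbs states that records what appears deep inside large volumes.

Newman and Stein \cite{NS03} argued that no nontrivial mixture can appear in the metastate, and hence that replica symmetry breaking (RSB) fails in every finite dimension. Their argument has two ingredients. The first is a theorem \cite{NS98}: boundary conditions related by spin flips give the same metastate. The second is the observation that changing one coupling multiplies the weights of different pure states by different factors. The step from these two facts to a contradiction was heuristic. This suggests three questions.

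\smallskip

{\em Question 1.\/} For arbitrary coupling-independent boundary conditions, which mixtures does the transformation of the weights really exclude?

\smallskip

{\em Question 2.\/} In a mixture that is not excluded, how is the decay of the weights related to the overlaps?

\smallskip

{\em Question 3.\/} Can the pure states of such a mixture be obtained one at a time by changing the boundary conditions?

\smallskip

Our main result, Theorem~1, addresses the first question. It excludes every mixture of incongruent states whose weights decay faster than all powers. The other two questions are taken up in Secs.~\ref{sec:covariant} and~\ref{sec:bc}.

\section{A Brief History of the Problem}
\label{sec:history}

Newman and Stein later proved that a nontrivial mixture in a translation-covariant metastate must contain infinitely many pure states \cite{NS09}. Arguin and Damron \cite{AD11} recovered and extended this theorem while proving stochastic stability for the periodic metastate. Identities for weights and overlaps were derived in \cite{ANS15}, and single-replica equivalence was proved in \cite{NRS23}. Most recently, Read \cite{Read24} showed for short-ranged mixed $p$-spin models that a countably infinite mixture in an indecomposable translation-covariant metastate has Poisson-Dirichlet weights. Where it applies, that result is more precise than our Theorem~1.

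All of this work uses translation covariance; the review \cite{NRS22} notes how little has been established without it. The restriction matters, because metastates built from free or fixed boundary conditions are not known to be translation-covariant until one averages over translations. As far as we know, these results also do not cover bimodal couplings. Theorem~1 needs neither translation covariance nor any regularity or symmetry of the couplings, and it uses only nearest-neighbor interactions.

Several ideas below are borrowed. The transformation of the weights comes from \cite{NS98,NS03}, and testing it against the invariance of the metastate follows \cite{NS09,AD11}. The picture of leading states that are continually replaced from an exponentially large reservoir comes from the theory of competing particle systems \cite{RA05,AA09}. Power sums of weights are familiar from mean-field theory \cite{Mon95}. The new step is Proposition~1, which turns the average response of individual pure states into an almost sure bound on the weights at every small scale.

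\section{Metastates and Pure States}
\label{sec:setup}

\subsection{Changing a Single Coupling}
\label{subsec:moves}

The EA Hamiltonian on $\mathbb{Z}^d$ is
\begin{equation}
{\cal H}=-\sum_e J_e\sigma_e-h\sum_x\sigma_x\ ,
\end{equation}
where $\sigma_x=\pm1$, the first sum is over nearest-neighbor edges $e=\{x,y\}$, and $\sigma_e=\sigma_x\sigma_y$. The couplings are independent with common distribution $\nu$. We assume only that $\nu$ is not a point mass. The field $h$ and the inverse temperature $0<\beta<\infty$ are fixed. For a state $\gamma$ we write $\gamma(f)$ for the expectation of $f$, and $m_e(\gamma)=\gamma(\sigma_e)$.

A {\it move\/} $(e,t)$ replaces $J_e$ by $t$. We use a prime for any quantity after a move. With $y=\beta(t-J_e)$, a Gibbs state $\gamma$ for $J$ becomes the Gibbs state
\begin{equation}
\gamma'(f)=\gamma(fe^{y\sigma_e})/\gamma(e^{y\sigma_e})
\end{equation}
for $J'$.

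\medskip

{\bf Definition.} A {\it metastate\/} is a law $P$ for a pair $(J,\Gamma)$ such that $J$ has the distribution above, $\Gamma$ is a Gibbs state for $J$, and for every edge $e$ the involution
\begin{equation}
\label{eq:swap}
(J,\Gamma,t)\longmapsto(J',\Gamma',J_e)
\end{equation}
preserves $P\otimes\nu$. It is {\it translation-covariant\/} if $P$ is invariant under lattice translations.

\medskip

Property (\ref{eq:swap}) follows from the usual coupling covariance \cite{AW90,NRS22}. It can also be checked directly. Take any volumes increasing to $\mathbb{Z}^d$, with any boundary conditions chosen independently of $J$. Once $e$ is inside the volume, (\ref{eq:swap}) preserves the joint law of $J$, the finite-volume Gibbs state and $t$. The map is continuous, so it preserves every subsequential limit. All such limits are therefore metastates. Periodic boundary conditions give translation-covariant ones.

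Call an event {\it invariant\/} if moves do not affect it. The conditional probability given $J$ of an invariant event does not depend on any finite set of couplings, so it is constant by the zero-one law. Conditioning on an invariant event of positive probability thus gives another metastate.

\subsection{Pure States and Their Weights}
\label{subsec:pure}

Every Gibbs state has a unique decomposition $\Gamma=\int\alpha\,W(d\alpha)$ into pure states. Pure states are tail-trivial, and distinct ones are mutually singular \cite[Chap.~7]{Geo88}. The measure $W$ depends measurably on $(J,\Gamma)$ \cite{CJK18}. Below, $\E$ denotes the average over $P$ and, where it appears, over a pure state $\alpha$ drawn from $W$. We call $\Gamma$ {\it trivial\/} if $W$ is carried by one state $\alpha$, or by $\alpha$ and its global flip $\overline\alpha$.

For a move $(e,t)$ put
\begin{equation}
\label{eq:X}
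X(\alpha)=\log\alpha(e^{y\sigma_e})=\log\bigl(\cosh y+m_e(\alpha)\sinh y\bigr),\qquad r=\int e^{X}dW\ .
\end{equation}
Thus $-X/\beta$ is the change in the free energy of $\alpha$. A move preserves tail-triviality, so it maps pure states bijectively to pure states. By uniqueness of the decomposition,
\begin{equation}
\label{eq:weights}
W'(d\alpha')=r^{-1}e^{X(\alpha)}\,W(d\alpha)\ .
\end{equation}
Tail-triviality also gives, for every pure state and every fixed move,
\begin{equation}
\label{eq:cluster}
m_f(\alpha')-m_f(\alpha)=e^{-X(\alpha)}\,\Cov_\alpha(\sigma_f,e^{y\sigma_e})\to0\qquad\text{as } f\to\infty\ .
\end{equation}

Let $\Av_N$ denote the average over the edges of the cube of side $N$ centered at the origin. Two pure states $\alpha,\tilde\alpha$ are {\it incongruent\/} if
\[
\liminf_N\Av_N|m_e(\alpha)-m_e(\tilde\alpha)|>0\ ,
\]
that is, if the interface between them is space-filling. We say that $\Gamma$ is an {\it incongruent mixture\/} if the incongruent pairs have positive $W\otimes W$ measure. This is the kind of mixture that RSB predicts.

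\subsection{The Tail Exponent}
\label{subsec:exponent}

In a continuous decomposition each pure state has weight zero, so we measure the weights of small clusters. Define the pseudometric
\[
D(\alpha,\tilde\alpha)=\limsup_N\Av_N|m_e(\alpha)-m_e(\tilde\alpha)|\ .
\]
Let $B_\delta(\alpha)$ be the closed ball of radius $\delta$ about $\alpha$, and let $w_\delta(\alpha)=W(B_\delta(\alpha))$.

\medskip

{\bf Definition.} The {\it tail exponent\/} $s^*(\Gamma)$ is the supremum of those $s\in(0,1)$ for which there is a $\delta>0$ with
\begin{equation}
\label{eq:tail}
W\{\alpha:w_\delta(\alpha)<\epsilon\}\ge\epsilon^{1-s}\qquad\text{for all sufficiently small }\epsilon\ .
\end{equation}
If there is no such $s$, then $s^*(\Gamma)=0$.

\medskip

By (\ref{eq:cluster}), moves change neither $D$ nor incongruence. By (\ref{eq:weights}), they change weights by bounded factors. Hence $s^*$ is invariant, and so is the event that $\Gamma$ is an incongruent mixture.

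\section{Can the Weights Decay Quickly?}
\label{sec:main}

{\bf Theorem 1.} For every metastate, almost surely, if $\Gamma$ is an incongruent mixture then $s^*(\Gamma)>0$.

\medskip

{\bf Corollary.} Almost surely, for an incongruent mixture there are $s,\delta>0$ such that for all large $n$, any $n$ sets of pure states of diameter at most $\delta$ leave uncovered a weight of at least $\frac12(2n)^{1-1/s}$. In particular, for a countable mixture with weights $W_1\ge W_2\ge\cdots$,
\[
\sum_{k>n}W_k\ge\tfrac12(2n)^{1-1/s}\quad\text{for all large }n,\qquad\text{and}\qquad\sum_kW_k^s=\infty\ .
\]

{\bf Proof of the Corollary.} Take $s,\delta$ as in (\ref{eq:tail}). A set of diameter at most $\delta$ that contains a state with $w_\delta<\epsilon$ has weight less than $\epsilon$. The uncovered weight is therefore at least $\epsilon^{1-s}-n\epsilon$; now take $\epsilon=(2n)^{-1/s}$. For the last claim, the weight of $\alpha$ is at most $w_\delta(\alpha)$, so $\sum_{k:W_k<\epsilon}W_k^s\ge1$ for all small $\epsilon$. $\diamond$

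\medskip

The idea behind Theorem~1 is as follows. Resampling a coupling leaves the free energy of $\Gamma$ unchanged on average. A pure state drawn from a mixture, however, was selected because the present couplings favor it, so its free energy rises on average. Since the metastate does not change, the leading states must be replaced by others from below. We show that this requires a reservoir of the size (\ref{eq:tail}).

\subsection{What a Pure State Loses}
\label{subsec:loss}

We use only bounded moves. Fix $\ell>0$ and put $c=\beta\ell$. Let $a(u,t)\ge0$ be a symmetric function that vanishes for $|u-t|>\ell$ and satisfies $\int a(u,t)\nu(dt)\le1$. For a quantity $F$ that depends on the move $(e,t)$, write
\[
[F]_e=\int a(J_e,t)\,F\,\nu(dt)\ .
\]
For the moves that contribute, $|X|\le c$ and $|\log r|\le c$. The involution (\ref{eq:swap}) preserves $a(J_e,t)$ and sends $r$ to $1/r$. Therefore
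\begin{equation}
\label{eq:zero}
\E[\log r]_e=0\ .
\end{equation}
On $[e^{-c},e^c]$ the second derivative of the logarithm is at most $-e^{-2c}$. With (\ref{eq:X}), this gives
\begin{equation}
\label{eq:jensen}
\int X\,dW\le\log r-\tfrac12e^{-2c}\sinh^2(y)\,\Var_W(m_e)\ .
\end{equation}

\medskip

{\bf Lemma 1.} Suppose that $\Gamma$ is almost surely an incongruent mixture. Then there are an integer $\ell$ and a number $\gamma>0$ such that, with $a(u,t)={\bf 1}\{|u-t|\le\ell\}$,
\[
\limsup_N\E\,\Av_N[X]_e\le-\gamma\ .
\]

{\bf Proof.} Write $\Var_W(m_e)$ as half the mean of $(m_e(\alpha)-m_e(\tilde\alpha))^2$ under $W\otimes W$. Fatou's lemma and the Cauchy-Schwarz inequality then show that
\[
v=\liminf_N\E\,\Av_N\Var_W(m_e)>0\ .
\]
Let $k_\ell(u)=\int_{|t-u|\le\ell}(t-u)^2\nu(dt)$. Since $\nu$ is not a point mass, $k_\ell(u)$ increases to a positive limit for every $u$. Choose $\ell$ and $k_0>0$ with $\nu(k_\ell<k_0)\le v/2$. As $\Var_W(m_e)\le1$,
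\[
\liminf_N\E\,\Av_N\bigl(k_\ell(J_e)\Var_W(m_e)\bigr)\ge k_0v/2\ .
\]
The lemma now follows from (\ref{eq:zero}), (\ref{eq:jensen}) and $\sinh^2y\ge y^2$. $\diamond$

\subsection{How the Loss Is Made Up}
\label{subsec:reservoir}

Without translation covariance, averages over cubes need not converge, so we allow more general averages. An {\it averaging scheme\/} is a deterministic sequence $\Av^\pi_k$, each term of which is a finite convex combination of the $\Av_N$ with $N\ge k$.

We also allow a {\it centering\/}: a family of functions $b=b_e(J,t)$ with $|b|\le c$, such that each coupling enters only finitely many of them. For Theorem~1 we will take $b=0$. Given $s\in(0,1)$, define
\begin{equation}
\label{eq:G}
g=e^{s(X-b)}-1+sb\ ,\qquad G(\alpha)=\limsup_k\Av^\pi_k[g]_e\ .
\end{equation}
The function $g$ is Lipschitz in $m_e(\alpha)$. By (\ref{eq:cluster}), moves do not change $G$.

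\medskip

{\bf Proposition 1.} For every metastate and every choice of $a$, $b$, $\pi$ and $s$, almost surely, if $W\{G<0\}>0$ then $s^*(\Gamma)\ge s$.

\medskip

{\bf Proof.} Fix $\eta>0$ and let $A=\{\alpha:G(\alpha)<-\eta\}$. It suffices to prove the conclusion on the invariant event $\Omega=\{W(A)>0\}$. The numbers $\delta>0$ and $\lambda\in(0,1]$ will be chosen in terms of $\eta$ and $c$. Put
\[
\epsilon_n=e^{-3cn},\qquad\phi_n(w)=\max(w,\epsilon_n)^{s-1},\qquad S_n=\int_A\phi_n(w_\delta)\,dW\ .
\]
On $\Omega$ we have $0<W(A)=S_0\le S_1\le\cdots$, and each $S_n$ is finite. Let $\mu_n$ be the probability measure $S_n^{-1}{\bf 1}_A\phi_n(w_\delta)W$. Let
\[
K_n=\{\alpha:w_\delta(\alpha)<e^{2c}\epsilon_n\}
\]
be the set of states near or below the cutoff. We will show that $K_n$ must carry a fixed share of $\mu_n$ on average.

\smallskip

{\it Step 1: the effect of a move.\/} Let $r_\alpha$ be the $W$-mean of $e^X$ over $B_\delta(\alpha)$, with $r_\alpha=1$ if this ball has weight zero. By (\ref{eq:weights}), $w_\delta'=w_\delta r_\alpha/r$, so a move changes $w_\delta$ by a factor between $e^{-2c}$ and $e^{2c}$. Define
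\[
\xi=\log(S_n'/S_n)+s\log r\ .
\]
Then
\[
\xi=\log\int f\,d\mu_n\ ,\qquad f=e^Xr^{s-1}\frac{\phi_n(w_\delta')}{\phi_n(w_\delta)}\ .
\]
We have $|\log f|\le4c$, and so $|\xi|\le4c$ and $|\log(S_n'/S_n)|\le5c$. Using $\log z\le z-1$ with $z=\int fe^{-sb}d\mu_n$,
\begin{equation}
\label{eq:xi}
\xi\le\int g\,d\mu_n+\int(f-e^{sX})e^{-sb}\,d\mu_n\ .
\end{equation}
On $K_n$ the last integrand is at most $e^{5c}$. Off $K_n$ the cutoff acts neither before nor after the move, so $f=e^Xr_\alpha^{s-1}$. There the integrand is at most a constant times $|r_\alpha-e^{X(\alpha)}|$. By (\ref{eq:X}), it is therefore at most a constant times the $W$-mean of $|m_e(\tilde\alpha)-m_e(\alpha)|$ over $\tilde\alpha\in B_\delta(\alpha)$. For each such $\tilde\alpha$,
\[
\limsup_k\Av^\pi_k|m_e(\tilde\alpha)-m_e(\alpha)|\le\delta\ .
\]
Now average (\ref{eq:xi}) over moves and apply the reverse Fatou lemma. For a constant $C$ depending only on $c$, we obtain on $\Omega$
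\begin{equation}
\label{eq:upper}
\limsup_k\Av^\pi_k[\xi]_e\le-\eta+C\delta+C\mu_n(K_n)\ .
\end{equation}
We choose $\delta=\eta/(2C)$.

\smallskip

{\it Step 2: invariance of the metastate.\/} For $j\le n$ let $R_{j,n}=(S_j/S_n)^\lambda$ on $\Omega$, and $R_{j,n}=0$ elsewhere. A move changes $R_{j,n}$ by a factor between $e^{-10c\lambda}$ and $e^{10c\lambda}$. The involution (\ref{eq:swap}) exchanges $R_{j,n}$ with $R_{j,n}'$ and reverses the sign of $\xi$. Hence, for every edge $e$,
\[
\E[R_{j,n}\xi]_e=\tfrac12\E[(R_{j,n}-R_{j,n}')\xi]_e\ge-2c(e^{10c\lambda}-1)\,\E R_{j,n}\ .
\]
Choose $\lambda$ so that $2c(e^{10c\lambda}-1)\le\eta/4$. Average over $e$, apply the reverse Fatou lemma once more, and use (\ref{eq:upper}). This gives
\begin{equation}
\label{eq:share}
\E\bigl(R_{j,n}\,\mu_n(K_n)\bigr)\ge p\,\E R_{j,n}\ ,\qquad p=\frac{\eta}{4C}\ .
\end{equation}

\smallskip

{\it Step 3: growth of $S_n$.\/} On $K_n$ we have $\epsilon_{n-1}\ge e^c\max(w_\delta,\epsilon_n)$. With $\theta=1-e^{-(1-s)c}$, it follows that
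\[
S_{n-1}\le S_n\bigl(1-\theta\mu_n(K_n)\bigr)\ .
\]
For $n>j$ we therefore have $R_{j,n-1}\ge R_{j,n}(1+\lambda\theta\mu_n(K_n))$. Taking expectations, using (\ref{eq:share}) and iterating,
\[
\E R_{j,n}\le(1+\lambda\theta p)^{-(n-j)}\ .
\]
Let $n(j)=j+\lceil\sqrt j\,\rceil$. By Markov's inequality and the Borel-Cantelli lemma, almost surely on $\Omega$ we have $S_{n(j)}\ge2S_j$ for all large $j$. Only states with $w_\delta<\epsilon_j$ contribute to $S_{n(j)}-S_j$. Thus
\[
W(A)\le S_j\le S_{n(j)}-S_j\le\epsilon_{n(j)}^{\,s-1}\,W\{w_\delta<\epsilon_j\}\ .
\]
Since $n(j)/j\to1$, we conclude that $W\{w_\delta<\epsilon\}\ge\epsilon^{1-s+o(1)}$ as $\epsilon\to0$. So (\ref{eq:tail}) holds for every exponent smaller than $s$. $\diamond$

\subsection{Proof of Theorem 1}
\label{subsec:proof}

Suppose that with positive probability $\Gamma$ is an incongruent mixture with $s^*(\Gamma)=0$. This event is invariant. After conditioning on it, we may assume that it has probability one.

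Take $a$ and $\gamma$ from Lemma~1. The variables $Z_N=\Av_N[X]_e$ are uniformly bounded functions of $(J,\alpha)$. A subsequence converges weakly in $L^2$ to some $Z$, and $\E Z\le-\gamma$. By Mazur's lemma, convex combinations of its tails converge to $Z$ in $L^2$, and along a further subsequence they converge almost surely. These combinations form an averaging scheme with $\Av^\pi_k[X]_e\to Z$ almost surely.

Take $b=0$. Since $e^{sX}-1\le sX+s^2c^2e^c$, we have
\begin{equation}
\label{eq:smalls}
G\le sZ+s^2c^2e^c\ .
\end{equation}
The event $Z\le-\gamma$ has positive probability, and for small $s$ it implies $G<0$. By Proposition~1, $s^*(\Gamma)\ge s$ with positive probability. This is a contradiction. $\diamond$

\medskip

{\it Remark.\/} The shape of the cubes played no role. The proof works on any locally finite graph, with $\Av_N$ the average over any deterministic sequence of finite edge sets whose sizes diverge. For example, it applies to pure states that differ on a positive fraction of the edges of a fixed plane.

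\section{Translation-Covariant Metastates}
\label{sec:covariant}

\subsection{Every Nontrivial Mixture Is Incongruent}

With translation covariance, the hypothesis of Theorem~1 reduces to nontriviality. For continuous couplings this reduction is known (see \cite{NS09,NRS22}). We give a proof that covers every $\nu$.

\medskip

{\bf Theorem 2.} In a translation-covariant metastate, almost surely, either $\Gamma$ is trivial, or it is an incongruent mixture and $s^*(\Gamma)>0$.

\medskip

{\bf Proof.} Let $\Omega_0$ be the event that $\Gamma$ is not an incongruent mixture. It is unaffected by moves and by translations. Apply the ergodic theorem to $|m_e(\alpha)-m_e(\tilde\alpha)|$, with $\alpha,\tilde\alpha$ drawn independently from $W$. It shows that, almost surely on $\Omega_0$, every $m_e$ is $W$-a.e.\ constant.

Make successive moves at distinct edges $e_1,\ldots,e_k$, with new values drawn independently from $\nu$. Each move preserves $P$ and $\Omega_0$. So, almost surely on $\Omega_0$, each of the successive factors $e^X$ is the same for $W$-a.e.\ $\alpha$. Their product is
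\[
\alpha\Bigl(\prod_{i=1}^k(\cosh y_i+\sigma_{e_i}\sinh y_i)\Bigr)\ .
\]
Given $J$, all the $y_i$ are nonzero with positive probability. Induction on $k$ then shows that $\alpha(\sigma_{e_1}\cdots\sigma_{e_k})$ is $W$-a.e.\ constant. These are all the even correlations, so the measure $\alpha+\overline\alpha$ is $W$-a.e.\ constant.

If $\alpha$ and $\tilde\alpha$ are distinct pure states with the same value of this measure, then $\tilde\alpha\le\alpha+\overline\alpha$ and $\tilde\alpha$ is singular to $\alpha$. Hence $\tilde\alpha=\overline\alpha$. Thus $\Gamma$ is trivial on $\Omega_0$, and Theorem~1 applies on its complement. $\diamond$

\subsection{How Large Is the Exponent?}

Let $\rho_J=\E(\Gamma\,|\,J)$ be the metastate-averaged state. Define three mean edge overlaps,
\[
q_{EA}=\E\,m_e(\alpha)^2\ ,\qquad q_\Gamma=\E\,m_e(\Gamma)^2\ ,\qquad q_\rho=\E\,m_e(\rho_J)^2\ ,
\]
where here and in the next proof we also average over the $d$ directions of $e$. Always $q_{EA}\ge q_\Gamma\ge q_\rho$. By Theorem~2, the first inequality is strict if $\Gamma$ is nontrivial with positive probability.

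\medskip

{\bf Theorem 3.} Consider a translation-covariant metastate with $q_{EA}>q_\Gamma$. If $\nu$ has a density, then
\begin{equation}
\label{eq:parisi}
\mathop{\rm ess\,sup}s^*(\Gamma)\ \ge\ \frac{q_{EA}-q_\Gamma}{q_{EA}-q_\rho}\ .
\end{equation}
For the symmetric $\pm1$ distribution, the same bound holds with the right side multiplied by $e^{-12\beta}$.

\medskip

{\bf Proof.} For a fixed move put
\[
b^*=s^{-1}\log\E(e^{sX}\,|\,J)\ ,\qquad\Phi(s)=\E[b^*]_e\ .
\]
We first show that if $\Phi(s)<0$, then $s^*\ge s$ with positive probability. Define $b$ like $b^*$, but condition only on the couplings within distance $L$ of $e$, and set $b=0$ when $|t-J_e|>\ell$. This is a centering, and $\E[g]_e=s\E[b]_e$. By martingale convergence this tends to $s\Phi(s)$ as $L\to\infty$. For large $L$ and $\Av^\pi_k=\Av_k$, the ergodic theorem gives $\E G=\E[g]_e<0$, and Proposition~1 applies.

Suppose now that $\nu$ has density $\psi$. Take
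\[
a(u,t)=\frac{{\bf 1}\{|u-t|\le\ell\}}{2\ell\max(\psi(u),\psi(t))}\ ,
\]
with $a=0$ if $\psi(u)\psi(t)=0$. At every Lebesgue point $u$ with $\psi(u)>0$, the quantity $\ell^{-2}\int a(u,t)(t-u)^2\nu(dt)$ tends to $1/3$ as $\ell\to0$, and it never exceeds $1/3$. Writing $m=m_e(\alpha)$, we have
\[
X=ym+\tfrac12y^2(1-m^2)+O(|y|^3)\ .
\]
The same expansion holds for $\log r$, with $m_e(\Gamma)$ in place of $m$. Also $b^*=\E(X|J)+\frac s2\Var(X|J)+O(|y|^3)$. Therefore
\[
b^*-\E(\log r\,|\,J)=\tfrac12y^2\Bigl(s\Var(m\,|\,J)-\E\bigl(m^2-m_e(\Gamma)^2\,|\,J\bigr)\Bigr)+O(|y|^3)\ .
\]
By (\ref{eq:zero}) and dominated convergence,
\[
\lim_{\ell\to0}\ell^{-2}\Phi(s)=\frac{\beta^2}{6}\bigl(s(q_{EA}-q_\rho)-(q_{EA}-q_\Gamma)\bigr)\ .
\]
This is negative for every $s$ below the right side of (\ref{eq:parisi}).

For $\pm1$ couplings take $\ell=2$ and $a=1$ on the support of $\nu$, so that $c=2\beta$. Tilting by $e^{sX}$ multiplies a variance by at most $e^{2c}$, and $\Var(X|J)\le e^{2c}\Var(e^X|J)$. Hence
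\[
b^*\le\E(X|J)+\tfrac s2e^{4c}\sinh^2(y)\,\Var(m\,|\,J)\ .
\]
The move changes the coupling with probability $1/2$. Using (\ref{eq:zero}) and (\ref{eq:jensen}),
\[
\Phi(s)\le\tfrac14\sinh^2(2\beta)\bigl(se^{4c}(q_{EA}-q_\rho)-e^{-2c}(q_{EA}-q_\Gamma)\bigr)\ ,
\]
which gives the claim. $\diamond$

\medskip

{\it Remark.\/} The one-step RSB picture predicts equality in (\ref{eq:parisi}). In that picture the weights are Poisson-Dirichlet with some parameter $x$, so that $s^*=x$. Distinct states have overlap $q_\rho$ (cf.~\cite{Read14}), so that $q_\Gamma=(1-x)q_{EA}+xq_\rho$. The right side of (\ref{eq:parisi}) is then also $x$. No better bound in terms of these overlaps can hold unless that picture is impossible.

\section{Boundary Conditions and Chaotic Size Dependence}
\label{sec:bc}

\subsection{Can the Pure States Be Isolated?}

In a ferromagnet, the two components of the periodic state can be obtained separately by using fixed boundary conditions. Newman and Stein asked whether something fundamental prevents this in a spin glass \cite{NS03}. We can identify one obstruction.

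Call a pure state {\it adapted\/} if, for some integer $\ell$,
\begin{equation}
\label{eq:adapted}
\limsup_N\Av_N\int_{|t-J_e|\le\ell}X(\alpha)\,\nu(dt)<0\ .
\end{equation}
This is a property of the pair $(J,\alpha)$ alone, and does not refer to any metastate.

\medskip

{\bf Theorem 4.} (1) In a translation-covariant metastate, almost every nontrivial $\Gamma$ gives positive weight to adapted states. (2) In any metastate, almost every $\Gamma$ that gives positive weight to adapted states has $s^*(\Gamma)>0$.

\medskip

{\bf Proof.} For (1), suppose that with positive probability $\Gamma$ is an incongruent mixture with no weight on adapted states. This event is unaffected by moves and translations, so conditioning on it gives a translation-covariant metastate. By Lemma~1 and the ergodic theorem, (\ref{eq:adapted}) then holds with positive probability, a contradiction. Theorem~2 completes the proof of (1).

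For (2), take $b=0$ and $\Av^\pi_k=\Av_k$. The bound (\ref{eq:smalls}) holds with $Z$ replaced by the left side of (\ref{eq:adapted}). Every adapted state therefore has $G<0$ for some integer $\ell$ and some rational $s$. Apply Proposition~1 to each of these countably many choices. $\diamond$

\medskip

So if periodic boundary conditions produce nontrivial mixtures, a positive fraction of the pure states in them can never be seen alone, or in a finite mixture, under any coupling-independent boundary conditions. Unlike the invariance theorem of \cite{NS98}, this statement compares boundary conditions that need not be related by spin flips.

\subsection{Countable Mixtures Force Chaotic Size Dependence}

If the finite-volume Gibbs states converge for almost every $J$, then $\Gamma$ is a function of $J$. For translation-covariant metastates this is known to exclude nontrivial countable mixtures \cite{NRS22,Read24}. For incongruent mixtures, translation covariance is again unnecessary.

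\medskip

{\bf Theorem 5.} In any metastate in which $\Gamma$ is a function of $J$, almost surely no two atoms of $W$ are incongruent.

\medskip

{\bf Proof.} Let $H$ be an event involving finitely many spins. The function $\Gamma(H)$ can be approximated in $L^1$ by functions of finitely many couplings. So, with $t$ drawn from $\nu$, the difference
\[
\Gamma'(H)-\Gamma(H)=\frac{\tanh(y)\,\Cov_\Gamma({\bf 1}_H,\sigma_e)}{1+m_e(\Gamma)\tanh y}
\]
tends to zero in probability as $e\to\infty$. Given $J$, the quantity $|y|$ exceeds a fixed positive constant with probability bounded below. Hence $\Cov_\Gamma({\bf 1}_H,\sigma_e)\to0$ in probability.

Any sequence of edges tending to infinity has a subsequence along which this convergence holds almost surely for all such $H$. By approximation in $\Gamma$-measure, it then holds for all measurable $H$. For an atom $\alpha$, take $H$ to have probability one under $\alpha$ and probability zero under the rest of the mixture. The covariance is then $W(\{\alpha\})(m_e(\alpha)-m_e(\Gamma))$. It follows that
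\[
U_e=\sum_{\text{atoms }\alpha}W(\{\alpha\})\,|m_e(\alpha)-m_e(\Gamma)|
\]
tends to zero in probability, and hence in $L^1$. By Fatou's lemma, $\liminf_N\Av_NU_e=0$ almost surely. This excludes any incongruent pair of atoms. $\diamond$

\section{Summary and Discussion}
\label{sec:discussion}

\subsection{Summary}

The transformation of the weights does impose a rigorous restriction, for all coupling-independent boundary conditions and all nondegenerate coupling distributions. Incongruent states cannot form a finite mixture, or one whose weights decay exponentially or faster than every power. They also cannot form a continuum that is well approximated by a few clusters, in the sense of the Corollary. A countable mixture of them must have a heavy tail and must be accompanied by chaotic size dependence. Thus two characteristic features of the nonstandard mean-field picture of \cite{NS96,NS03} follow from the mere presence of such a mixture.

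The proof also shows where the heuristic argument of \cite{NS03} stops. A move changes the weight of each state, but it need not change the distribution of the weights, because states from the tail can take the place of those that fall. Proposition~1 measures how large the tail must be for this to happen.

\subsection{What Remains Open}

We have not shown that nontrivial mixtures occur in the EA model, nor that they do not. The weights predicted by RSB satisfy our bounds. We give only lower bounds on the tail, and we do not prove ultrametricity or a Poisson-Dirichlet law for general couplings. Without translation covariance, our results do not reach states that differ only on a coupling-dependent set of zero density. Finally, we have assumed positive temperature throughout; recent work on the excitations of ground states can be found in \cite{NS26}.

\end{document}
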